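\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calt}{\mathcal{T}}

\begin{document}

\title{Identifiability of matrices from principal minors of one size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The principal minors of all sizes determine a generic matrix up to diagonal
similarity and transposition. A fixed-size determinantal point process, or
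$k$-DPP, reveals only the principal minors of a single size $k$, up to a common
factor. We determine all pairs $(n,k)$ for which these minors identify a generic
$n\times n$ matrix, for both symmetric and arbitrary matrices. Our main result is
that the matrix is unique up to the evident symmetries exactly when the minors
outnumber the parameters, and that the minors are algebraically independent
otherwise. In particular, a $k$-DPP on $n$ items with a real symmetric kernel is
generically identifiable if and only if $3\le k\le n-3$ and $n\ge 7$. We also
recover the matrix from $O(n^2)$ of the minors.
\par
\noindent \emph{Keywords:} Identifiability, Principal minors, Determinantal point processes
\end{abstract}


\section{Introduction}

An identifiability analysis asks how much of the parameter of a model is fixed by
exact knowledge of what can be observed. Here the parameter is an $n\times n$
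matrix $A$, and the observations are its principal minors $\det A_I$ of one size
$|I|=k$. This is the situation for the $k$-DPP of Kulesza and Taskar \cite{KT}, a
standard model for choosing $k$ diverse items out of $n$, in which a set $I$ has
probability proportional to $\det A_I$. Some information is always lost.
Transposition and diagonal similarity do not change principal minors, and
multiplying $A$ by a scalar changes those of size $k$ by a common factor. We call
matrices related by these operations \emph{equivalent}.

Much is known when the minors of all sizes are given. They have $n^2-n+1$
independent members \cite{Stouffer}, and their relations are studied in
\cite{HS,LS,Oeding}. They determine a symmetric matrix up to signs \cite{ES}.
Hartfiel and Loewy \cite{HL} and Loewy \cite{Loewy} gave conditions under which
they determine an arbitrary matrix up to equivalence, and the remaining fibers
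have since been described \cite{AlAhmadieh,CGGR}. There are also efficient
reconstruction algorithms \cite{RKT,Aravind}. In all of this work the diagonal
entries $a_{ii}$ and the products $a_{ij}a_{ji}$ can be read off from the minors
of sizes one and two. Minors of a single size $k\ge 3$ offer no such starting
point.

Wheeler \cite{Wheeler} studied the ideal generated by the principal minors of one
size. The closest earlier work is that of Hino and Yano \cite{HY} on the
identifiability of $k$-DPPs. They show by a dimension count that real symmetric
kernels have continuous ambiguities beyond scaling when
$\binom nk<\binom{n+1}2$, and they observe that the opposite inequality already
occurs for $n=7$. They leave identifiability undecided in that range, and we know
of no earlier result that decides it. We answer the following question.

\begin{ques}
For which $n$ and $k$ do the $k\times k$ principal minors determine a generic
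$n\times n$ matrix up to equivalence?
\end{ques}

We treat two cases together. In the \emph{general case}, $\calm_n$ is the space of
all complex $n\times n$ matrices and $d(n)=n^2-n+1$. In the \emph{symmetric case},
$\calm_n$ is the space of complex symmetric $n\times n$ matrices and
$d(n)=\binom{n+1}{2}$.

\begin{thm}\label{thm:main}
Let $1\le k\le n-1$. In either case, the following conditions are equivalent:
\begin{enumerate}
\item For all $A$ in a nonempty Zariski open subset of $\calm_n$, every
$B\in\calm_n$ with the same $k\times k$ principal minors as $A$ is equivalent to $A$.
\item For all $A$ in a nonempty Zariski open subset of $\calm_n$, these matrices $B$
lie in finitely many equivalence classes.
\item $\binom nk>d(n)$.
\end{enumerate}
When these conditions fail, the $k\times k$ principal minors are algebraically
independent on $\calm_n$.
\end{thm}

In the symmetric case, condition (3) says that $3\le k\le n-3$ and $n\ge7$. In the
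general case it says that $3\le k\le n-3$ and $n\ge 9$, or that $(n,k)=(8,4)$. Thus
the parameter count is the only obstruction, with no exceptional pairs. Part (1)
is a global statement, in which $B$ need not be generic or close to $A$. The
theorem also shows that the variety of $k\times k$ principal minors always has
dimension $\min\{\binom nk,d(n)\}$.

The paper proceeds as follows. Section \ref{sec:cycles} uses cycle monomials to
reduce the question of uniqueness to three small cases. Section \ref{sec:borders}
shows that a matrix is determined by the minors obtained on attaching a new
generic row and column. Section \ref{sec:dim} proves three statements of
algebraic independence by degenerating a Jacobian matrix. Section \ref{sec:proof}
combines these results to prove Theorem \ref{thm:main}. Section \ref{sec:alg}
gives a reconstruction algorithm and the consequences for point processes. None
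of the proofs uses a computer.


\section{Identifiability and Cycles}\label{sec:cycles}

Write $[n]=\{1,\ldots,n\}$, and let $A_I$ be the principal submatrix of $A$ on
$I\subseteq[n]$. The \emph{principal minor map} of size $k$ is
$$
\phi_k:\calm_n\to\cc^{\binom nk},\qquad A\mapsto(\det A_I)_{|I|=k}.
$$
We write $A\sim B$ if $B=cDAD^{-1}$ or $B=cDA^TD^{-1}$ for a scalar $c\neq0$ and
an invertible diagonal matrix $D$. If $A$ and $B$ are symmetric and have no zero
entries, then $D^2$ is scalar, so we may take $D$ to have diagonal entries $\pm1$.

\begin{defn}
A matrix in $\calm_n$ is \emph{generic} if its entries (those on and above the
diagonal, in the symmetric case) are algebraically independent over $\qq$. The pair
$(n,k)$ is \emph{identifiable} if $B\sim A$ whenever $A$ is generic,
$B\in\calm_n$, and $\phi_k(B)=\phi_k(A)$.
\end{defn}

\begin{rmk}
Since $B$ can be rescaled, the conclusion $B\sim A$ then also holds when
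$\phi_k(B)$ is a nonzero multiple of $\phi_k(A)$. The matrices $A$ for which the
conclusion holds for all $B$ form a constructible set defined over $\qq$. Hence
identifiability of $(n,k)$ implies condition (1) of Theorem \ref{thm:main}.
\end{rmk}

\begin{defn}
A \emph{cycle monomial} of $A$ is a product
$a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ri_1}$ with $r\ge 1$ and $i_1,\ldots,i_r$ distinct.
\end{defn}

Every principal minor is a polynomial in the cycle monomials.

\begin{ex}\label{ex:three}
The principal minor on $\{i,j,l\}$ is
$$
a_{ii}a_{jj}a_{ll}-a_{ii}a_{jl}a_{lj}-a_{jj}a_{il}a_{li}-a_{ll}a_{ij}a_{ji}
+a_{ij}a_{jl}a_{li}+a_{il}a_{lj}a_{ji}.
$$
\end{ex}

The following normalization is standard.

\begin{lemma}\label{lem:cycles}
Let $A\in\calm_n$ have no zero entries, and let $K$ be the field generated over
$\qq$ by its cycle monomials.
\begin{enumerate}
\item $A$ is diagonally similar to a matrix over $K$, and $K$ has transcendence
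degree at most $d(n)$.
\item A matrix is diagonally similar to $A$ if and only if it has the same cycle
monomials $a_{ii}$, $a_{1j}a_{j1}$ and $a_{1i}a_{ij}a_{j1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cycle monomials are invariant under diagonal similarity. Conjugate $A$ by
${\rm diag}(1,a_{12},\ldots,a_{1n})$. For distinct $i,j\neq1$, the entries in
positions $(1,j)$, $(j,1)$ and $(i,j)$ become
$$
1,\qquad a_{1j}a_{j1},\qquad \frac{a_{1i}a_{ij}a_{j1}}{a_{1j}a_{j1}}.
$$
This proves (2), and shows that $K$ is generated by $n^2-n+1$ entries of the new
matrix. In the symmetric case $A$ itself has only $d(n)$ distinct entries.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $n\ge5$ and $A,B\in\calm_n$. Suppose that $A$ has no zero entries and, in the
general case, that $a_{12}a_{23}a_{31}\ne a_{13}a_{32}a_{21}$. If $A_S\sim B_S$ for
every five-element set $S$ containing $\{1,2,3\}$, then $A\sim B$.
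\end{lemma}

\begin{proof}
Rescale $B$, and transpose it if necessary, so that $A$ and $B$ have the same cycle
monomials on $\{1,2,3\}$. In each equivalence $A_S\sim B_S$ the scalar is then $1$,
by comparing $(1,1)$ entries. In the general case no transposition occurs, by
comparing the two $3$-cycles on $\{1,2,3\}$. So every $B_S$ is diagonally similar
to $A_S$, and Lemma \ref{lem:cycles}(2) applies.
\end{proof}

\begin{lemma}\label{lem:generic}
The pair $(n,k)$ is identifiable if $A\sim B$ whenever $A$ and $B$ are both generic
and $\phi_k(A)=\phi_k(B)$.
\end{lemma}

\begin{proof}
Let $A$ be generic and let $Z$ be the fiber of $\phi_k$ through $A$. The coordinate
ring of $Z$ over $\qq(\phi_k(A))$ is a localization of the polynomial ring
$\qq[\calm_n]$. A nonzero $f\in\qq[\calm_n]$ is a nonzerodivisor in this ring, and
remains one after extending scalars to $\cc$. So $f$ vanishes identically on no
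component of $Z$. There are countably many such $f$, so generic matrices are dense
in $Z$. By hypothesis, each of them is diagonally similar to $cA$ or $cA^T$ for some
$c$ with $c^k=1$. These finitely many similarity classes are closed by Lemma
\ref{lem:cycles}(2), so they cover $Z$.
\end{proof}

Let $A/J$ denote the Schur complement of $A_J$ in $A$, indexed by the complement
$J^c$. Inverses and Schur complements of generic matrices are generic. We use the
classical identities
\begin{equation}\label{eq:jacobi}
\det (A^{-1})_{I^c}=\frac{\det A_I}{\det A},\qquad
\det (A/J)_I=\frac{\det A_{I\cup J}}{\det A_J},\qquad
(A/J)^{-1}=(A^{-1})_{J^c}.
\end{equation}
As in \cite{Wheeler}, the first identity exchanges the sizes $k$ and $n-k$. Since
minors are homogeneous, it shows that a family of principal minors of size $k$ is
algebraically independent if and only if the complementary family is.

\begin{prop}\label{prop:induct}
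If $n\ge5$ and $(n,k)$ is identifiable, then so are $(n,n-k)$, $(n+1,k)$ and
$(n+1,k+1)$.
\end{prop}

\begin{proof}
Inversion preserves equivalence, so the first claim follows from (\ref{eq:jacobi})
and Lemma \ref{lem:generic}. For the second, apply the hypothesis to all
$n\times n$ principal submatrices and use Lemma \ref{lem:patch}. The third follows
from the first two.
\end{proof}

It will therefore be enough to prove that $(7,3)$ is identifiable in the symmetric
case, and that $(9,3)$ and $(8,4)$ are identifiable in the general case.


\section{Bordered Matrices}\label{sec:borders}

In this section we study the minors created by attaching one row and one column to
a matrix $P=(p_{ij})$. Let $u$ be a row vector, $v$ a column vector and $t$ a
scalar, with $v=u^T$ in the symmetric case. The $3\times3$ principal minors of
$\left(\begin{smallmatrix}P&v\\u&t\end{smallmatrix}\right)$ that contain the last
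index are
\begin{equation}\label{eq:y}
y_{ij}=t\det P_{\{i,j\}}-p_{jj}u_iv_i-p_{ii}u_jv_j+p_{ij}u_iv_j+p_{ji}u_jv_i .
\end{equation}
In vector form, $y=t\,\phi_2(P)-d\phi_2(vu)$, with the differential taken at $P$.
Let
$$
\calt(u,v)=\{v\alpha+\beta u\ :\ \alpha\text{ a row vector},\ \beta\text{ a column vector}\}
$$
be the tangent space to the matrices of rank one at $vu$. In the symmetric case we
require $\beta=\alpha^T$.

\begin{defn}
The triple $(P,u,v)$ is \emph{regular} if the linear map
$(\tau,G)\mapsto\tau\phi_2(P)-d\phi_2(G)$ is injective on $\cc\oplus\calt(u,v)$.
\end{defn}

Regularity is an open condition. It is unaffected by rescaling $u$ and $v$, or by a
diagonal similarity of the bordered matrix.

\begin{lemma}\label{lem:regular}
A generic triple $(P,u,v)$ is regular if $P$ has size $4$ in the symmetric case, or
size $5$ in the general case. In the latter case the map
\begin{equation}\label{eq:dual}
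\cc\oplus\calt(u,v)\to\cc^{10},\qquad(\tau,G)\mapsto\tau\phi_3(P)+d\phi_3(G)
\end{equation}
is also bijective.
\end{lemma}

\begin{proof}
One regular triple suffices. Let $P$ have zero diagonal, and let all entries of $u$
and $v$ be $1$. An element of the kernel satisfies
$$
p_{ij}(\alpha_i+\beta_j)+p_{ji}(\alpha_j+\beta_i)=\tau p_{ij}p_{ji}\qquad(i\neq j).
$$
In the symmetric case take $p_{12}=2$ and the other off-diagonal entries equal to
$1$. Then $2(\alpha_i+\alpha_j)=\tau p_{ij}$. Comparing the pairs $12,34$ with the
pairs $13,24$ gives $\tau=0$, and then $\alpha=0$.

In the general case index by $\zz/5$, and take $p_{i,i+1}=p_{i,i+2}=\omega$,
$p_{i+1,i}=1$ and $p_{i+2,i}=0$. Divide the equations by $\omega$ and let
$\omega\to\infty$. The limiting system is
$$
\alpha_i+\beta_{i+1}=\tau,\qquad\alpha_i+\beta_{i+2}=0 .
$$
Summing over $i$ gives $\tau=0$. Then all $\beta_i$ and $-\alpha_i$ are equal, so
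$G=0$. Hence the triple is regular for large $\omega$.

For the last claim, inversion identifies the projectivization of $\phi_3$ on
$5\times5$ matrices with that of $\phi_2$, by (\ref{eq:jacobi}). Its differential at
$P$ carries $\calt(u,v)$ onto $\calt(uP^{-1},P^{-1}v)$. So (\ref{eq:dual}) is
injective, and both sides have dimension $10$.
\end{proof}

We use regularity through derivations of the field $\cc$. Suppose that $(P,u,v)$ is
regular and $\delta$ is a derivation. Since $\delta(vu)\in\calt(u,v)$, we have
\begin{equation}\label{eq:local}
\delta P=0\ \text{ and }\ \delta y=0\quad\Longrightarrow\quad
\delta t=0\ \text{ and }\ \delta(u_iv_j)=0\ \text{ for all }i,j .
\end{equation}

From now on, $s=5$ in the symmetric case and $s=6$ in the general case. The
\emph{normalized border} of
$\left(\begin{smallmatrix}P&v\\u&t\end{smallmatrix}\right)$ consists of the entries
of $u/\sqrt t$ and, in the general case, also those of $v/\sqrt t$.

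\begin{prop}\label{prop:border}
Let $A,B\in\calm_{s+1}$ be generic, with $\phi_3(A)$ and $\phi_3(B)$ proportional.
Let $F\subseteq\cc$ be an algebraically closed field containing the entries of
$A_{[s]}$ and the cycle monomials of $B_{[s]}$. If the normalized border of $A$ is
algebraically independent over $F$, then $A_{[s]}\sim B_{[s]}$.
\end{prop}

\begin{proof}
Rescale the last row and column of each matrix so that
$$
A=\begin{pmatrix}P&v\\u&1\end{pmatrix},\qquad
B=\begin{pmatrix}P'&v'\\u'&t'\end{pmatrix},
$$
and so that their minors (\ref{eq:y}) satisfy $y_{ij}=y'_{ij}$. In the general case
we may assume, by Lemma \ref{lem:cycles}, that $P'$ has entries in $F$. In the
symmetric case this is automatic. All entries of $A$ and $B$ are nonzero, and the
restriction of $(P',u',v')$ to any $s-1$ indices is regular.

The partial derivatives below are taken with respect to a transcendence basis of
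$\cc$ over $F$ that contains the named variables. They extend uniquely to commuting
derivations of $\cc$ that vanish on $F$.

\emph{The symmetric case.} Let $\partial_i=\partial/\partial u_i$. It kills $y_{jl}$
for $j,l\neq i$. By (\ref{eq:local}) it kills $t'$ and every $u'_j$ with $j\neq i$.
Put $\lambda_i=\partial_iu'_i$. Applying $\partial_i\partial_j$ to $y_{ij}=y'_{ij}$
gives
$$
p_{ij}=\lambda_i\lambda_jp'_{ij}\qquad(i\neq j).
$$
Since $\partial_i\lambda_j=0$, it follows that $\partial_i\lambda_i=0$. Applying
$\partial_i^2$ to $y_{ij}=y'_{ij}$ now gives $p_{jj}=\lambda_i^2p'_{jj}$ for all
$i\neq j$. So the $\lambda_i^2$ have a common value $\lambda$. With
$D={\rm diag}(\lambda_i)$ we obtain $P=DP'D=\lambda DP'D^{-1}$.

\emph{The general case.} Put $w_i=u_iv_i$ and $w'_i=u'_iv'_i$. Use the $u_i$ and $w_i$
as variables, and let
$$
\partial_i=\frac{\partial}{\partial w_i},\qquad
\Delta_i=u_i\frac{\partial}{\partial u_i},\qquad \Delta=\sum_i\Delta_i .
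$$
Both $\partial_i$ and $\Delta_i$ kill $y_{jl}$ for $j,l\neq i$. Since
$u_iv_j=w_ju_i/u_j$, the derivation $\Delta$ kills every $y_{ij}$. By
(\ref{eq:local}) we conclude:
\begin{enumerate}
\item[(a)] $\partial_i$ and $\Delta_i$ kill $t'$, and kill $u'_jv'_l$ for all $j,l\neq i$;
\item[(b)] $\Delta$ kills every $u'_jv'_l$.
\end{enumerate}
In particular, every $\Delta_i$ kills every $w'_j$.

Let $\rho_{ij}=u'_i/u'_j=u'_iv'_j/w'_j$. By (a), the ratio
$\mu_i=\Delta_i\rho_{ij}/\rho_{ij}$ does not depend on $j\neq i$. By (a) and (b),
$0=\Delta\rho_{ij}/\rho_{ij}=\mu_i-\mu_j$, so the $\mu_i$ have a common value $\mu$.
Each $\Delta_l$ kills $\mu$, as we see by computing $\mu$ from a pair $i,j\neq l$.

Put $X_{ij}=p_{ij}u_iv_j$ and $X'_{ij}=p'_{ij}u'_iv'_j=p'_{ij}w'_j\rho_{ij}$.
Applying $\Delta_i^r$ to $y_{ij}=y'_{ij}$ gives
$$
X_{ij}+(-1)^rX_{ji}=\mu^r\bigl(X'_{ij}+(-1)^rX'_{ji}\bigr)\qquad(r\ge1).
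$$
Since $X_{ij}\neq X_{ji}$, the cases $r=1,3$ give $\mu^2=1$. Transposing $B$ changes
the sign of $\mu$, so we may assume $\mu=1$. The cases $r=1,2$ then give
$X_{ij}=X'_{ij}$.

Cancel these terms from $y_{ij}=y'_{ij}$ and apply $\partial_i$. We obtain
$p_{jj}=p'_{jj}\,\partial_iw'_i$ for all $i\neq j$. Hence the $\partial_iw'_i$ have a
common value $\lambda$, and $p_{jj}=\lambda p'_{jj}$. Next, the equation
$X_{ij}X_{ji}=X'_{ij}X'_{ji}$ reads
$$
p_{ij}p_{ji}w_iw_j=p'_{ij}p'_{ji}w'_iw'_j .
$$
Its logarithmic derivative under $\partial_i$ shows that $w'_i=\lambda w_i$. Now
$X_{ij}=X'_{ij}$ becomes
$$
p_{ij}=\lambda\,p'_{ij}\,\frac{u'_i/u_i}{u'_j/u_j}.
$$
Thus $P=\lambda DP'D^{-1}$ with $D={\rm diag}(u'_i/u_i)$.
\end{proof}


\section{Dimension of the Image of the Principal Minor Map}\label{sec:dim}

To apply Proposition \ref{prop:border} we need to control the field $F$. This
requires that certain large families of minors be algebraically independent. We
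prove this by choosing weights under which the Jacobian matrix has a simple limit.
Weights are used to bound dimensions in a similar way for secant varieties in
\cite{Draisma}, and for coefficients of characteristic polynomials in
\cite[Section 5]{MS}.

Let $A$ have zero diagonal and off-diagonal entries $a_{ij}=r_{ij}e^{\theta_{ij}}$,
where $r$ is symmetric and positive and $\theta$ is real and antisymmetric. For each
triple $I=\{i,j,l\}$ fix a cyclic order, and write
$\theta_I=\theta_{ij}+\theta_{jl}+\theta_{li}$, and similarly for other arrays.
Perturb $\log r$ by a symmetric array $\sigma$, perturb $\theta$ by an antisymmetric
array $\eta$, and perturb the diagonal by $\gamma$. By Example \ref{ex:three},
$\det A_I=2r_{ij}r_{jl}r_{li}\cosh\theta_I$, and its logarithmic differential is
\begin{equation}\label{eq:dlog}
\sigma_I+\eta_I\tanh\theta_I-\frac1{2\cosh\theta_I}
\left(\frac{\gamma_ir_{jl}}{r_{ij}r_{il}}+\frac{\gamma_jr_{il}}{r_{ij}r_{jl}}
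+\frac{\gamma_lr_{ij}}{r_{il}r_{jl}}\right).
\end{equation}
We regard (\ref{eq:dlog}) as a matrix with rows indexed by the triples.

\begin{defn}
Let $h$ be a real symmetric array of weights. The index $i$ \emph{selects} the triple
$\{i,j,l\}$ if $\{j,l\}$ is the unique pair, not containing $i$, that maximizes
$h_{jl}-h_{ij}-h_{il}$.
\end{defn}

Put $r_{ij}=\omega^{h_{ij}}$ and let $\omega\to\infty$. The columns of
(\ref{eq:dlog}) for $\sigma$ and $\eta$ do not depend on $\omega$. If $i$ selects $I$,
then a suitable multiple of the column for $\gamma_i$ tends to the coordinate vector
$e_I$. A set of columns that spans in the limit also spans for large $\omega$. So in
proving that columns span, we may replace the column for $\gamma_i$ by $e_I$.

\begin{prop}\label{prop:six}
The $20$ principal $3\times3$ minors of a symmetric $6\times6$ matrix are
algebraically independent.
\end{prop}

\begin{proof}
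Index by $\zz/5\cup\{\infty\}$. Here $\theta=\eta=0$. Let $h_{i,i+1}=1$ for
$i\in\zz/5$, and let the other weights be $0$. Then $i\in\zz/5$ selects
$\{i,i+2,i+3\}$. It remains to show that the $15$ equations $\sigma_I=0$ for the other
triples force the $15$ unknowns $\sigma_{ij}$ to vanish.

Put $g_i=-\sigma_{i\infty}$. The triples containing $\infty$ give
$\sigma_{ij}=g_i+g_j$. The triples $\{i-1,i,i+1\}$ then give $g_{i-1}+g_i+g_{i+1}=0$.
So $g$ has period $3$ as well as period $5$. It is therefore constant, and hence zero.
\end{proof}

\begin{prop}\label{prop:eight}
The $56$ principal $3\times3$ minors of a general $8\times8$ matrix are algebraically
independent.
\end{prop}

\begin{proof}
Index by $\zz/7\cup\{\infty\}$, and call $i\to i+q$ an \emph{arc} if $q\in\{1,2,4\}$.
The triples in $\zz/7$ are the $21$ progressions $\{i,i+q,i+2q\}$ with
$q\in\{1,2,4\}$, and the $14$ directed triangles
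$$
L_i=\{i-1,i,i+2\},\qquad L'_i=\{i-2,i,i+1\}.
$$
The sets $L'_i$ are the lines of a Fano plane, so any two meet in one point.

Give weight $0$ to the pairs $\{i,i+1\}$ and $\{i,\infty\}$, weight $10$ to
$\{i,i+2\}$, and weight $30+\epsilon_i$ to $\{i-1,i+2\}$, where
$$
(\epsilon_0,\ldots,\epsilon_6)=(1,0,1,2,3,4,5).
$$
For $i\in\zz/7$, the quantity $h_{jl}-h_{ij}-h_{il}$ equals $20+\epsilon_i$ on $L_i$
and $20+\epsilon_{i-1}$ on $L'_i$, and is at most $15$ on every other triple
containing $i$. So the selected triples include $L'_0,L'_1,L_2,\ldots,L_6$.

Let $\theta_{ij}=\kappa$ for each arc $i\to j$, let $\theta_{i\infty}=0$, and let
$\kappa\to\infty$. In the variables $z_{ij}=\sigma_{ij}+\eta_{ij}$, the expression
$\sigma_I+\eta_I\tanh\theta_I$ tends to the sum of $z$ around one directed cycle on
$I$. For a directed triangle this is the triangle itself. The other cycles are
$$
i\to i+q\to i+2q\to i,\qquad\infty\to i\to i+q\to\infty .
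$$

Let $f=(f_I)$ be in the left kernel of the limiting matrix. We show that $f=0$. The
variable $z_{i+2q,i}$ occurs only in the row of $\{i,i+q,i+2q\}$, so $f$ vanishes on
progressions. For an arc $i\to j$, the column of $z_{ij}$ shows that
$-f_{\{\infty,i,j\}}$ is the sum of $f$ over the directed triangles containing that
arc. The column of $z_{\infty i}$ then shows that $f$ sums to zero over the directed
triangles containing $i$. Writing $x_i=f_{L_i}$ and $x'_i=f_{L'_i}$, this says
$$
\sum_ix_i\mathbf 1_{L_i}+\sum_ix'_i\mathbf 1_{L'_i}=0 .
$$
Summing the coordinates gives $\sum x_i+\sum x'_i=0$. Taking the inner product with
$\mathbf 1_{L'_j}$ then gives
\begin{equation}\label{eq:fano}
2x'_j=-\sum_ix_i\bigl(|L_i\cap L'_j|-1\bigr).
\end{equation}
The selected triples give $x'_0=x'_1=x_2=\cdots=x_6=0$. We have
$$
L_0=\{6,0,2\},\quad L_1=\{0,1,3\},\quad L'_0=\{5,0,1\},\quad L'_1=\{6,1,2\}.
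$$
So (\ref{eq:fano}) gives $x_1=0$ for $j=0$, and $x_0=0$ for $j=1$. By (\ref{eq:fano})
again all $x'_j$ vanish, and $f=0$.
\end{proof}

The pair $(8,4)$ needs a third independence statement, for which we first prove a
lemma. Let $E_{ij}$ denote the matrix units.

\begin{lemma}\label{lem:V}
Let $N$ be a generic $6\times6$ matrix in the general case, take differentials at $N$,
and put $V=d\phi_3(\ker d\phi_2)\subseteq\cc^{20}$. Then $\dim V=16$, and
$$
\phi_3(N),\quad d\phi_3(E_{13}),\quad d\phi_3(E_{14}),\quad d\phi_3(E_{23})
$$
form a basis of $\cc^{20}/V$. The same holds with $E_{41}$ in place of $E_{14}$.
\end{lemma}

\begin{proof}
At a matrix with nonzero off-diagonal entries, $d\phi_2$ is surjective, and $E_{14}$
and $E_{41}$ are proportional modulo its kernel. This kernel has dimension $21$. It
contains the $5$-dimensional tangent space to the diagonal similarity class, on which
$d\phi_3$ vanishes. So $\dim V\le16$, and it suffices to find one such matrix at which
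$V$ and the four vectors span $\cc^{20}$.

We use (\ref{eq:dlog}). There $\ker d\phi_2$ is given by $\sigma=0$, and $\phi_3$
corresponds to the constant vector. Modulo $\ker d\phi_2$, the three matrix units
correspond to $\sigma_{13},\sigma_{14},\sigma_{23}$. Take $h_{12}=h_{34}=10$ and
$h_{16}=h_{35}=1$, with the other weights $0$. The indices $1,\ldots,6$ select
$$
134,\quad234,\quad123,\quad124,\quad125,\quad346 .
$$
Take $\theta_{34}=1$ and $\theta_{j6}=j$ for $j\le 5$, with $\theta$ zero on the other
pairs. For the $14$ triples that are not selected, consider the equations
$$
\sigma_I+\eta_I\tanh\theta_I=\lambda,
$$
where $\sigma$ is supported on $13,14,23$, and $\eta_{j6}=0$ for all $j$. There are
$14$ unknowns, and we must show that they all vanish.

On the triples $245,235,145,135$ we have $\theta_I=0$, and these equations give
$\lambda=\sigma_{23}=\sigma_{14}=\sigma_{13}=0$. On the other ten triples
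$\theta_I\neq0$. The nine that contain $6$ give $\eta_{ij}=0$ for
$\{i,j\}\neq\{3,4\}$, and the triple $345$ gives $\eta_{34}=0$.
\end{proof}

\begin{prop}\label{prop:fiftyfive}
For a general $8\times8$ matrix, the $55$ principal $4\times4$ minors $\det A_I$ with
$\{7,8\}\not\subseteq I$ are algebraically independent.
\end{prop}

\begin{proof}
By (\ref{eq:jacobi}) we may instead treat the $55$ sets $I$ that meet $\{7,8\}$. Let $N$
be a $6\times6$ matrix, let $R_1,R_2$ have rank one, and let $t_1,t_2\neq0$. Choose $A$
with $A_{[6]}=N+R_1+R_2$ and $A_{\{7,8\}}={\rm diag}(t_1,t_2)$, and with its other
entries such that taking the Schur complement at $7$ subtracts $R_2$, and at $8$
subtracts $R_1$. Its $55$ minors are
$$
t_1t_2\,\phi_2(N),\qquad t_1\phi_3(N+R_1),\qquad t_2\phi_3(N+R_2).
$$
Multiplying $N,R_1,R_2$ by $c$ and $t_1,t_2$ by $c^{-3}$, where $c^4=t_1t_2$, removes
the factor $t_1t_2$ from the first vector and fixes the other two. So it suffices to
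show that the map
$$
(N,t_1,R_1,t_2,R_2)\mapsto\bigl(\phi_2(N),\,t_1\phi_3(N+R_1),\,t_2\phi_3(N+R_2)\bigr)
$$
has a surjective differential at some point.

Fix a generic $N$, let $V$ be as in Lemma \ref{lem:V}, and put
$$
W(u,v)=\cc\,\phi_3(N)+d\phi_3\bigl(\calt(u,v)\bigr)\subseteq\cc^{20}.
$$
Take $t_1=t_2=1$, and let $R_1$ and $R_2$ tend to zero through multiples of $vu$ and
$\tilde v\tilde u$. Since $d\phi_2$ is surjective, the limit of the differential is
surjective provided that the map
$$
V\oplus W(u,v)\oplus W(\tilde u,\tilde v)\to\cc^{20}\oplus\cc^{20},\qquad
(x,w,\tilde w)\mapsto(x+w,\,x+\tilde w)
$$
is surjective. With $Z=V\cap W(u,v)$, it is enough to arrange that
\begin{equation}\label{eq:two}
V+W(u,v)=\cc^{20}\qquad\text{and}\qquad Z+W(\tilde u,\tilde v)=\cc^{20}.
\end{equation}

By Lemma \ref{lem:V}, the first equation holds for $v=e_1$ and $u=e_3^T$. It therefore
holds for generic $u,v$, which we now fix. Let $H\subseteq\cc^{20}$ be the
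$11$-dimensional space spanned by $\phi_3(N)$ and the coordinate vectors of the triples
containing $1$. Apply (\ref{eq:dual}) to the block of $N$ on $\{2,\ldots,6\}$. It shows
that $W(u,v)+H=\cc^{20}$. It also shows that, for $G\in\calt(u,v)$, we have
$d\phi_3(G)\in H$ exactly when $G$ vanishes on that block. Hence $W(u,v)\cap H$ is
spanned by
$$
\phi_3(N),\qquad d\phi_3(e_1u),\qquad d\phi_3(ve_1^T).
$$
These vectors are independent modulo $V$, because by Lemma \ref{lem:V} this is true for
$u=e_3^T$ and $v=e_4$. It follows that $\dim W(u,v)=9+3=12$, that $\dim Z=8$, and that
$Z\cap H=0$. So $Z\oplus H$ is a hyperplane.

Let $a$ be the first row of $N$ and $b$ its first column. Applying (\ref{eq:dual}) to
the same block, with the vectors $a$ and $b$, we find $u',v'$ such that
$$
\xi=d\phi_3(v'a-bu')\notin Z\oplus H .
$$
Put $\tilde u=e_1^T+\epsilon u'$ and $\tilde v=e_1+\epsilon v'$. The matrix
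$e_1a-be_1^T$ is tangent to a diagonal similarity, so
$d\phi_3(\tilde va-b\tilde u)=\epsilon\xi$. Thus $\xi\in W(\tilde u,\tilde v)$ for all
$\epsilon\neq0$. By the regularity in Lemma \ref{lem:regular}, varying the first row and
column of $N$ moves the ten minors containing $1$ independently, so $W(e_1^T,e_1)=H$.
Hence $W(\tilde u,\tilde v)$ also contains vectors that tend to a basis of $H$ as
$\epsilon\to0$. The second equation of (\ref{eq:two}) follows for small $\epsilon\neq0$.
\end{proof}


\section{Recovering the Matrix}\label{sec:proof}

We now settle the three small cases and prove Theorem \ref{thm:main}.

\begin{prop}\label{prop:base3}
The pair $(7,3)$ is identifiable in the symmetric case, and the pair $(9,3)$ is
identifiable in the general case.
\end{prop}

\begin{proof}
Let $n=7$ or $n=9$ accordingly, and put $m=n-1$. By Lemma \ref{lem:generic} we may take
$A$ and $B$ both generic, with $\phi_3(A)=\phi_3(B)$. Let $F_0$ be the field generated
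by the entries of $A_{[m]}$. Let $F$ be the algebraic closure of the field obtained by
adjoining to $F_0$ the cycle monomials of $B_{[m]}$.

The $3\times3$ principal minors of $B_{[m]}$ lie in $F_0$. They are algebraically
independent by Proposition \ref{prop:six} or \ref{prop:eight}. By Lemma
\ref{lem:cycles}, the transcendence degree of $F$ over $F_0$ is therefore at most
$d(m)-\binom m3$, which is $21-20$ or $57-56$. The normalized border of $A$ is
algebraically independent over $F_0$. So it becomes algebraically independent over $F$
after at most one of its elements is deleted. Since $m-1\ge s$, there is an $s$-element
set $S\subseteq[m]$ such that Proposition \ref{prop:border} applies to the submatrices
on $S\cup\{n\}$. Thus $A_S\sim B_S$. The scalar in this equivalence is a cube root of
unity, so the cycle monomials of $B_S$ are algebraic over $F_0$.

We claim that $F$ is in fact algebraic over $F_0$. Let $\delta$ be any derivation of
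$\cc$ that vanishes on $F_0$. Suppose that $\delta$ kills the cycle monomials of $B_T$,
where $S\subseteq T\subsetneq[m]$, and let $i\in[m]\setminus T$. After a diagonal
similarity, needed only in the general case, $\delta$ kills the entries of $B_T$. It
also kills the $3\times3$ principal minors of $B_{T\cup\{i\}}$. By (\ref{eq:local}),
applied to subsets of $T$ of size $s-1$, it kills $b_{ii}$ and all products
$b_{ij}b_{li}$ with $j,l\in T$. So it kills the cycle monomials of $B_{T\cup\{i\}}$. By
induction, starting from $T=S$, the derivation $\delta$ vanishes on $F$. This proves the
claim.

The whole normalized border is therefore algebraically independent over $F$, and
Proposition \ref{prop:border} gives $A_S\sim B_S$ for every $s$-element set
$S\subseteq[m]$. Any index can play the role of $n$, so this holds for every
$s$-element set $S\subseteq[n]$. Lemma \ref{lem:patch} gives $A\sim B$.
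\end{proof}

\begin{prop}\label{prop:base4}
The pair $(8,4)$ is identifiable in the general case.
\end{prop}

\begin{proof}
Let $A$ and $B$ be generic with $\phi_4(A)=\phi_4(B)$. For $j\in[7]$, let $K_j$ be the
field generated by the cycle monomials of $B$ that involve neither $b_{j8}$ nor
$b_{8j}$. A diagonal similarity makes the off-diagonal entries of some row other than
$j$ and $8$ equal to $1$. So $K_j$ has transcendence degree at most $64-7-2=55$. It
contains the $55$ minors with $\{j,8\}\not\subseteq I$, and by Proposition
\ref{prop:fiftyfive} it is algebraic over the field that they generate.

The cycle monomials of $B_{[7]}$ lie in every $K_j$. For each $j$ they are therefore
algebraic over the entries of $A$ other than $a_{j8}$ and $a_{8j}$. Since the entries of
$A$ are algebraically independent, they are algebraic over the field generated by
$A_{[7]}$ and $a_{88}$.

Fix $i\in[7]$ and put $S=[7]\setminus\{i\}$. Let $F$ be the algebraic closure of the
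field generated by $A_{[7]}$, $a_{88}$, $a_{i8}$ and $a_{8i}$. The $7\times7$ matrices
$A/\{i\}$ and $B/\{i\}$ are generic, and their $3\times3$ principal minors are
proportional by (\ref{eq:jacobi}). The matrix $B_{[7]}$ is diagonally similar to a
matrix over $F$, and hence so is $(B/\{i\})_S$. The block $(A/\{i\})_S$ and the $(8,8)$
entry of $A/\{i\}$ are defined over $F$. The remaining entries of $A/\{i\}$ differ from
$a_{8j}$ and $a_{j8}$, for $j\in S$, by elements of $F$. So the normalized border of
$A/\{i\}$ is algebraically independent over $F$, and Proposition \ref{prop:border} gives
$(A/\{i\})_S\sim(B/\{i\})_S$.

By symmetry, this holds for all $i\in[8]$ and all six-element sets $S$ not containing
$i$. Lemma \ref{lem:patch} gives $A/\{i\}\sim B/\{i\}$ for all $i$. By
(\ref{eq:jacobi}), corresponding $7\times7$ principal submatrices of $A^{-1}$ and
$B^{-1}$ are then equivalent. A second use of Lemma \ref{lem:patch} gives
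$A^{-1}\sim B^{-1}$, so $A\sim B$. Lemma \ref{lem:generic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:induct}, \ref{prop:base3} and \ref{prop:base4}, every pair with
$3\le k\le n-3$ is identifiable, apart from the following and their images under
$k\mapsto n-k$:
$$
(6,3)\ \text{ in the symmetric case},\qquad(6,3),\ (7,3),\ (8,3)\ \text{ in the general case}.
$$
For the pairs shown to be identifiable, (1) holds, and hence (2). Condition (3) holds
too. Indeed, $\binom n3>\binom{n+1}2$ for $n\ge7$, while $\binom n3>n^2-n+1$ for
$n\ge9$, and $\binom84=70>57$.

Now consider the other pairs: those just listed, and those with $k\le2$ or $k\ge n-2$.
For each of them $\binom nk<d(n)$, so (3) fails. Every nonempty fiber of $\phi_k$ then
has dimension greater than $\dim\calm_n-d(n)$. If a fiber lies over a nonzero point, each
equivalence class meets it in dimension at most $\dim\calm_n-d(n)$. So (2) fails, and
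hence (1) fails.

It remains to prove algebraic independence for these pairs. It is clear for $k=1$. For
$k=2$, a matrix with zero diagonal has minors $-a_{ij}a_{ji}$, which take arbitrary
values. The listed pairs are covered by Propositions \ref{prop:six} and
\ref{prop:eight}, by passing to principal submatrices where necessary. All remaining
pairs follow from (\ref{eq:jacobi}).
\end{proof}

The table records the cases nearest the threshold.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{symmetric} & \multicolumn{2}{c|}{general}\\ \cline{3-6}
$(n,k)$ & minors & $d(n)$ & identifiable & $d(n)$ & identifiable\\ \hline
$(6,3)$ & 20 & 21 & no & 31 & no\\ \hline
$(7,3)$ & 35 & 28 & yes & 43 & no\\ \hline
$(8,3)$ & 56 & 36 & yes & 57 & no\\ \hline
$(8,4)$ & 70 & 36 & yes & 57 & yes\\ \hline
$(9,3)$ & 84 & 45 & yes & 73 & yes\\ \hline
\end{tabular}
\end{center}


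\section{Algorithms and Point Processes}\label{sec:alg}

There may be exponentially many minors of size $k$, but few of them are needed. Call
$(7,3),(7,4)$ in the symmetric case, and $(9,3),(8,4),(9,6)$ in the general case, the
\emph{base pairs}.

Lemma \ref{lem:patch} is constructive. Suppose we know, up to equivalence, principal
submatrices that all contain $\{1,2,3\}$ and that cover every pair of indices. Normalize
each so that its first row consists of ones, transposing first where needed to make them
agree on $\{1,2,3\}$. They are then submatrices of one matrix, which is equivalent to the
original. We call this \emph{patching}.

\begin{alg}\label{alg:main}(Recovering a matrix from minors of size $k$)

\noindent Input: A pair $(n,k)$ with $\binom nk>d(n)$, and access to the entries of
$\phi_k(A)$, up to a common factor.\\
Output: A matrix equivalent to $A$.
\begin{enumerate}
\item Choose a base pair $(n_0,k_0)$ with $k_0\le k$ and $n_0-k_0\le n-k$, and put
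$m=n-k+k_0$.
\item Choose $O(n^2/m^2)$ sets $U\subseteq[n]$ of size $m$, each containing $\{1,2,3\}$,
so that every pair of indices lies in one of them.
\item For each $U$, put $J=U^c$ and do the following.
\begin{enumerate}
\item For each pair $i,j\in U$, choose $T$ of size $n_0$ with
$\{1,2,3,i,j\}\subseteq T\subseteq U$. Find a matrix in $\calm_{n_0}$, indexed by $T$,
whose principal minors of size $k_0$ are the given values of $\det A_{I\cup J}$.
\item Patch these matrices and invert the result.
\end{enumerate}
\item Patch the matrices obtained in Step 3 and invert the result.
\end{enumerate}
\end{alg}

\begin{prop}
Algorithm \ref{alg:main} is correct for all $A$ in a nonempty Zariski open set. It reads
$O(n^2)$ minors, solves $O(n^2)$ polynomial systems of bounded size, and uses $O(n^3)$
further arithmetic operations. The constants do not depend on $k$.
\end{prop}

\begin{proof}
For Step 2, split $\{4,\ldots,n\}$ into blocks of size $\lfloor(m-3)/2\rfloor$, the last
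possibly smaller, and choose one $U$ for each pair of blocks. By (\ref{eq:jacobi}) and
Theorem \ref{thm:main}, the system in Step 3(a) has a solution, and every solution is
equivalent to $(A/J)_T$. So Step 3(b) returns a matrix equivalent to $(A^{-1})_U$, and
Step 4 returns one equivalent to $A$. Each $U$ needs $O(m^2)$ systems, each with at most
$84$ equations, and $O(m^3)$ further operations.
\end{proof}

Finally, let $L$ be a real positive semidefinite $n\times n$ matrix of rank at least $k$.
Its $k$-DPP is the distribution
$$
P_L(I)=\frac{\det L_I}{\sum_{|J|=k}\det L_J}\qquad(|I|=k).
$$
Below, ``almost every'' means outside a proper algebraic subset.

\begin{cor}\label{cor:dpp}
Let $1\le k\le n-1$.
\begin{enumerate}
\item Suppose $\max\{k+3,7\}\le r\le n$. For almost every $L$ of rank $r$, the kernels
$L'$ with $P_{L'}=P_L$ are exactly the matrices $cDLD$, where $c>0$ and $D$ is diagonal
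with entries $\pm1$.
\item For almost every positive definite $L$, the Fisher information of the $k$-DPP has
rank $\min\{\binom nk,\binom{n+1}2\}-1$.
\end{enumerate}
\end{cor}

\begin{proof}
As $L$ ranges over the kernels of rank $r$, each $r\times r$ principal submatrix takes
all positive definite values, and these are Zariski dense among symmetric matrices. So
for almost every $L$, Theorem \ref{thm:main} for $(r,k)$ applies to all these
submatrices. Lemma \ref{lem:patch} gives $L'\sim L$, and comparing diagonals gives $c>0$.
This proves (1).

The rank of the Fisher information is the rank of the differential of $L\mapsto P_L$. This
is one less than the rank of $d\phi_k$, since the image of $d\phi_k$ contains
$\phi_k(L)$. The generic rank of $d\phi_k$ is the dimension of the image of $\phi_k$,
which is given by Theorem \ref{thm:main}.
\end{proof}

Part (2) shows that the lower bound of \cite[Theorem 2]{HY} on the number of
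unidentifiable directions is generically attained whenever $\binom nk<\binom{n+1}2$, and
that otherwise scaling is generically the only such direction. The general case of
Theorem \ref{thm:main} applies in the same way to Hermitian kernels and to real
nonsymmetric kernels, since both are Zariski dense among all complex matrices.

Genericity cannot be dropped. As noted in \cite{HY}, every positive definite kernel with
unit diagonal and constant off-diagonal entries gives the uniform distribution. We have
not described all such exceptions.

\begin{ques}
When $\binom nk>\binom{n+1}2$, which positive definite kernels are not determined, up to
scaling and signs, by their $k$-DPP?
\end{ques}


\end{document}
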